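\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal{CC}(K)}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\two}{\mathbf 2}

\title[Anisotropic spectrum of typical convex functions]{The anisotropic multifractal spectrum of typical convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buczolich and Seuret showed that, for a Baire typical continuous convex function on $[0,1]^d$, the points with H\"older exponent $h\in[1,2]$ form a set of Hausdorff dimension $d-2+h$. This exponent only sees the least regular direction. We attach to each point and each scale a vector of $d$ exponents, and we classify points by the cluster set $A$ of this vector. For all convex functions, the Hausdorff and packing dimensions of such a class are at most $\min_A D$ and $\max_A D$, where $D$ is given by an explicit formula of Kaplan--Yorke type. A single convex function attains all these bounds. A typical one attains them for every continuum $A$ containing $(2,\dots,2)$, and its other classes are empty. This holds on any convex body, in every open subset, and simultaneously for the traces on all affine subspaces. In particular, the $k$-th exponent of a typical function has spectrum $d-k(2-h)$; the case $k=1$ is the theorem of Buczolich and Seuret.
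\end{abstract}

\maketitle

\section{Introduction and main results}

This paper describes the pointwise regularity of typical convex functions in all directions at once. Its starting point is the article \cite{BS} by Buczolich and Seuret, which treats the usual H\"older exponent.

Throughout, $K\subset\R^d$ is a compact convex set with nonempty interior $\Omega$, and $\CC$ is the complete metric space of continuous convex functions on $K$, with the supremum norm $\|\cdot\|$. A property is \emph{typical} if it holds on a dense $G_\delta$ subset of $\CC$. We write $\dim_H$ and $\dim_P$ for the Hausdorff and packing dimensions.

\begin{definition}
For $h\ge 0$ and $x\in K$, we write $f\in C^h(x)$ if $f(y)=\pi(y)+O(|y-x|^h)$ as $y\to x$, for some polynomial $\pi$ of degree at most $h$. We put
$$h_f(x)=\sup\{h: f\in C^h(x)\},\qquad E_f(h)=\{x\in K: h_f(x)=h\}.$$
\end{definition}

Let $K=[0,1]^d$. It is proved in \cite{BS} that $\dim_H E_f(h)\le d-2+h$ for all $f\in\CC$ and $h\in[1,2]$, and that a typical $f$ satisfies
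\begin{equation}\label{eq:BS}
\dim_H E_f(h)=d-2+h\quad(1\le h\le 2),\qquad E_f(0)=\partial K,
\end{equation}
all the other sets $E_f(h)$ being empty.

The number $h_f(x)$ does not distinguish a crease such as $|x_1|^h$ from a peak such as $|x|^h$. The next definition does.

\begin{definition}
Put $\Delta f(x,w)=f(x+w)+f(x-w)-2f(x)$. The \emph{section} of $f\in\CC$ at $x\in\Omega$ of height $t\in(0,1)$ is the symmetric convex body
$$S_f(x,t)=\{w\in\R^d:\ x\pm w\in K,\ \ \Delta f(x,w)+|w|^2\le t\}.$$
Let $r_1(x,t)\le\dots\le r_d(x,t)$ be the semi-axes of its John ellipsoid, and set
$$\ba_f(x,t)=\Big(\frac{\log t}{\log r_1(x,t)},\dots,\frac{\log t}{\log r_d(x,t)}\Big).$$
We denote by $\Lambda_f(x)$ the set of cluster points of $\ba_f(x,t)$ as $t\to0$, and
$$\EE_f(A)=\{x\in\Omega:\Lambda_f(x)=A\}.$$
The \emph{$k$-th exponent} of $f$ at $x$ is $h_{f,k}(x)=\min\{a_k:\ba\in\Lambda_f(x)\}$.
\end{definition}

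The term $|w|^2$ truncates the exponents at $2$. We shall see in Lemma \ref{lem:basic} that $h_{f,1}=\min(h_f,2)$, and that $\Lambda_f(x)$ is always a continuum (a nonempty compact connected set) in
$$\Sigma_d=\{\ba\in\R^d: 1\le a_1\le\dots\le a_d\le2\}.$$
For instance, if $\ba\in\Sigma_d$ and $f(x)=\sum_i|x_i|^{a_i}$, then $\Lambda_f(0)=\{\ba\}$. We write $\two=(2,\dots,2)$. All the spectra below are expressed through
\begin{equation}\label{eq:D}
\begin{aligned}
H(\ba)&=\sum_{i=1}^d\Big(1-\frac1{a_i}\Big),\\
D(\ba)&=\min_{1\le k\le d}\Big\{d-k+a_k\Big(H(\ba)-\sum_{i>k}\frac1{a_i}\Big)\Big\}.
\end{aligned}
\end{equation}

We begin with bounds that hold for all convex functions.

\begin{theorem}\label{th:upper}
For every $f\in\CC$ and $s\in[0,d]$,
$$\dim_H\Big\{x\in\Omega:\min_{\Lambda_f(x)}D\le s\Big\}\le s,\qquad
\dim_P\Big\{x\in\Omega:\max_{\Lambda_f(x)}D\le s\Big\}\le s.$$
In particular, $\dim_H\EE_f(A)\le\min_AD$ and $\dim_P\EE_f(A)\le\max_AD$ for every continuum $A\subset\Sigma_d$.
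\end{theorem}

Our main result gives the typical spectrum. A \emph{trace} of $f$ is its restriction to $K\cap V$, where $V$ is an affine subspace of dimension $m\ge1$ meeting $\Omega$. It is viewed as a convex function of $m$ variables.

\begin{theorem}\label{th:typical}
A typical $f\in\CC$ has the following properties.
\begin{enumerate}
\item[(i)] For every continuum $A\subset\Sigma_d$ containing $\two$ and every nonempty open set $U\subset\Omega$,
$$\dim_H\big(\EE_f(A)\cap U\big)=\min_AD,\qquad \dim_P\big(\EE_f(A)\cap U\big)=d.$$
For all other sets $A$, one has $\EE_f(A)=\emptyset$.
\item[(ii)] $h_f=h_{f,1}$ on $\Omega$, and $h_f=0$ on $\partial K$.
\item[(iii)] Every trace of $f$ satisfies {\rm(i)} and {\rm(ii)}, with $d$ replaced by $m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:joint}
For a typical $f\in\CC$, for all nonempty open sets $U\subset\Omega$, all $k\in\{1,\dots,d\}$ and all $h\in[1,2]$,
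\begin{equation}\label{eq:kth}
\dim_H\{x\in U:h_{f,k}(x)=h\}=d-k(2-h).
\end{equation}
Moreover, for all $(h_1,\dots,h_d)\in\Sigma_d$,
$$\dim_H\{x\in U:h_{f,k}(x)=h_k\text{ for all }k\}=\min_{1\le k\le d}\big(d-k(2-h_k)\big).$$
All these sets have packing dimension $d$. The same holds for every trace of $f$, with $d$ replaced by $m$.
\end{corollary}

One recovers \eqref{eq:BS} from (ii) and the case $k=1$ of \eqref{eq:kth}. The proofs below do not use \eqref{eq:BS}.

The condition $\two\in A$ comes from Baire category and not from convexity: Theorem \ref{th:upper} is sharp for all continua, including single points.

\begin{theorem}\label{th:sharp}
There is a convex function $G:\R^d\to\R$ with the following property. If $f=f_0+\lambda G$ with $f_0\in\CC$ and $\lambda>0$, then for every continuum $A\subset\Sigma_d$ and every nonempty open set $U\subset\Omega$,
$$\dim_H\big(\EE_f(A)\cap U\big)=\min_AD,\qquad \dim_P\big(\EE_f(A)\cap U\big)=\max_AD.$$
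The same holds for every trace of $f$, with $d$ replaced by $m$.
\end{theorem}

Thus each line parallel to $G$ contains at most one element of $\CC$ for which these equalities fail. They therefore describe the prevalent behavior in $\CC$, in the sense of \cite{AZ}.

\medskip

Let us compare these statements with earlier work. Typical convex bodies and functions have long been known to be $C^1$ and not much smoother \cite{Gruber,KN,Zam}. For $d=1$, the spectrum \eqref{eq:BS} is an integrated form of the spectrum of typical monotone functions found by Buczolich and Nagy \cite{BN}. For $d\ge2$ we know of no refinement of \cite{BS}.

Among the upper bounds, $d-k(2-h)$ interpolates between $d$ and the bound $d-k$ of Anderson and Klee \cite{AK} for the points whose subdifferential has dimension at least $k$. Mooney \cite{Mooney} showed that the points where the Monge--Amp\`ere sections have volume $O(t^{(d+1)/2})$ form an $\mathcal H^{d-1}$-null set; see \cite{Hu} for higher codimensions. Those estimates use the volume of the sections, while Theorem \ref{th:upper} uses their shape. Direction-dependent exponents of convex functions were studied by Crampon \cite{Crampon}, who related them to Lyapunov exponents in Hilbert geometry.

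Several ideas are borrowed. Formula \eqref{eq:D} is the Kaplan--Yorke formula \cite{KY} for the entropy $H(\ba)$ and the contraction rates $1/a_i$, and we cut ellipsoids into balls as Falconer does in \cite{Falconer}. Sections are essentially the Macbeath regions of an epigraph, and Proposition \ref{prop:cover} is a version for functions of the volume-sensitive bound of Arya, Arya, da Fonseca and Mount \cite{AAFM}. Classifying points by cluster sets comes from the study of divergence points of self-similar measures \cite{OW,BOS}. Finally, we obtain typical properties by adding a saturating function to a dense family, as in \cite{Jaffard,BS}.

\begin{remark}\label{rk:product}
The perturbations used in \cite{BS} depend on one variable, and taking one of them in each coordinate is not enough here. If $f(x)=f_1(x_1)+f_2(x_2)$, the sections of $f$ are comparable to products of intervals, and Theorem \ref{th:upper} in dimension one gives $\dim_P\EE_f(\{\ba\})\le (a_1-1)+(a_2-1)$. For $\ba=(6/5,3/2)$ this bound is $7/10$, whereas $D(\ba)=3/4$. The main new step, in Section \ref{sec:lower}, is to build singular sets in which binary digits of some coordinates are copied into the others, and to show that this is compatible with convexity. The construction is in the spirit of Whitney's example \cite{Whitney}.
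\end{remark}

\section{Preliminary results}

\subsection{Basic notation}

The letters $c$ and $C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such constants. The closed Euclidean ball is $B(x,r)$, and $|S|$ is the volume of $S$.

We use the following classical facts (see \cite{Schneider}). The John ellipsoid $J$ of a convex body $S=-S$ satisfies $J\subset S\subset\sqrt d\,J$. Hence its semi-axes $r_1(S)\le\dots\le r_d(S)$ and the polar body $S^\circ$ satisfy
\begin{equation}\label{eq:John}
|S|\asymp\prod_ir_i(S)\asymp|S^\circ|^{-1},\qquad S\subset S'\ \Longrightarrow\ r_i(S)\le\sqrt d\,r_i(S').
\end{equation}
If $Q$ is any convex body with centroid $b$, then $-(Q-b)\subset d\,(Q-b)$.

For convex $f$, the function $w\mapsto\Delta f(x,w)$ is convex, even, nonnegative, and zero at the origin. Also, $\Delta f$ is linear in $f$ and $|\Delta f|\le4\|f\|$. Maxima of finitely many affine functions are dense in $\CC$, by Dini's theorem. Mollifying them shows that the restrictions of $C^\infty$ convex functions on $\R^d$ are dense too.

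For $\ba\in\Sigma_d$, let $\chi_\ba$ be the continuous function on $[0,d]$ which vanishes at $0$ and has slope $1/a_k$ on $[d-k,d-k+1]$. On that interval,
\begin{equation}\label{eq:chi}
\chi_\ba(s)=\sum_{i>k}\frac1{a_i}+\frac{s-d+k}{a_k}.
\end{equation}
We also set $M_k(\ba)=\min\big(H(\ba),\sum_{i\ge k}1/a_i\big)$, so that $M_{d+1}=0$. We let $\bb_{k,h}=(h,\dots,h,2,\dots,2)$, with $k$ entries equal to $h$.

\begin{lemma}\label{lem:D}
For $\ba\in\Sigma_d$, the number $D(\ba)$ is the unique solution $s\in[0,d]$ of $\chi_\ba(s)=H(\ba)$. The function $D$ is continuous and nondecreasing for the coordinatewise order. Moreover,
$$D(\ba)=\sum_{k=1}^da_k\big(M_k(\ba)-M_{k+1}(\ba)\big),\qquad D(\bb_{k,h})=d-k(2-h).$$
\end{lemma}

\begin{proof}
Since $0\le H(\ba)\le d/2\le\chi_\ba(d)$, there is a unique solution $s$. The function $\chi_\ba$ is convex, so it is the maximum of the $d$ increasing affine functions in \eqref{eq:chi}. Therefore $s$ is the smallest of the $d$ points where these functions equal $H(\ba)$, which is \eqref{eq:D}. Continuity is clear. When $\ba$ increases, $H(\ba)$ increases and $\chi_\ba$ decreases, whence monotonicity.

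Next, $M_k(\ba)=\chi_\ba(\min(s,d-k+1))$, so $a_k(M_k-M_{k+1})$ is the length of $[0,s]\cap[d-k,d-k+1]$. This gives the first formula. For $\ba=\bb_{k,h}$, both $H(\ba)$ and $\chi_\ba(d-k(2-h))$ equal $(d-k)/2+k(h-1)/h$.
\end{proof}

\subsection{Local regularity and sections of convex functions}

Let $f\in\CC$, and let $K_0\subset\Omega$ be compact. Since $f$ is Lipschitz near $K_0$, there are $c>0$ and $t_*\in(0,1)$ such that
\begin{equation}\label{eq:balls}
B(0,ct)\subset S_f(x,t)\subset B(0,\sqrt t)\qquad(x\in K_0,\ t\le t_*).
\end{equation}
By convexity we also have
\begin{equation}\label{eq:scale}
S_f(x,t)\subset S_f(x,t')\subset \frac{t'}{t}\,S_f(x,t)\qquad(t\le t').
\end{equation}

\begin{lemma}\label{lem:basic}
Let $f\in\CC$ and $x\in\Omega$.
\begin{enumerate}
\item[(a)] If $t_n\downarrow0$ and $\log t_{n+1}/\log t_n\to1$, then $\Lambda_f(x)$ is the cluster set of the sequence $\ba_f(x,t_n)$. It is a continuum in $\Sigma_d$.
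\item[(b)] If $T$ is an affine bijection, then $\Lambda_{f\circ T}(T^{-1}x)=\Lambda_f(x)$.
\item[(c)] $h_{f,1}(x)=\min(h_f(x),2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:John} and \eqref{eq:balls}, $\ba_f(x,t)$ is bounded and its cluster points lie in $\Sigma_d$. By \eqref{eq:John} and \eqref{eq:scale},
$$\log r_i(x,t')=\log r_i(x,t)+O(1+|\log(t'/t)|).$$
So $\ba_f(x,t')-\ba_f(x,t)\to0$ when $t\to0$ and $\log t'/\log t\to1$. This gives the first claim. The second follows because a bounded sequence whose increments tend to $0$ has a connected cluster set.

(b) Let $L$ be the linear part of $T$. The body $L\,S_{f\circ T}(T^{-1}x,t)$ lies between $S_f(x,t/C)$ and $S_f(x,Ct)$. Hence the semi-axes only change by bounded factors.

(c) Let $0<h<2$. If $f\in C^h(x)$, then $\Delta f(x,w)=O(|w|^h)$. The converse is true too, since for a subgradient $q$ of $f$ at $x$,
$$0\le f(x+w)-f(x)-q\cdot w\le\Delta f(x,w).$$
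In turn, $\Delta f(x,w)=O(|w|^h)$ if and only if $r_1(x,t)\ge ct^{1/h}$ for some $c>0$ and all small $t$. Take the supremum of these values of $h$.
\end{proof}

The next proposition says that a convex function has few small sections. It is used for both the upper and the lower estimate. As in \cite{AAFM}, the proof packs polar bodies.

\begin{proposition}\label{prop:cover}
Let $f\in\CC$ and let $K_0\subset\Omega$ be compact. There are $C,t_*>0$ with the following property. If $t\le t_*$, $v>0$, $Y\subset K_0$ and $|S_f(x,t)|\le v$ for all $x\in Y$, then there is $Z\subset Y$ with
$$\#Z\le Cv\,t^{-d}\qquad\text{and}\qquad Y\subset\bigcup_{x\in Z}\big(x+4(d+1)S_f(x,t)\big).$$
\end{proposition}

\begin{proof}
Let $\bar f:\R^d\to\R$ be the supremum of the affine functions supporting $f$ at the points of a compact neighborhood of $K_0$ in $\Omega$. Put $F(x)=\bar f(x)+|x|^2/2$. For $t_*$ small and $x\in K_0$,
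$$S_x:=S_f(x,t)=\{w\in\R^d:\Delta F(x,w)\le t\}.$$
Let $\|\cdot\|_x$ be the norm with unit ball $S_x$. Consider the $t$-subdifferential
$$Q_x=\{q\in\R^d:\ q\cdot w\le F(x+w)-F(x)+t\ \text{ for all }w\in\R^d\}.$$
Taking $|w|=1$ shows that all these sets lie in a ball independent of $x\in K_0$ and $t\le t_*$. The support function of $Q_x$ is (see \cite[\S23]{Rock})
$$\psi_x(w)=\inf_{s>0}\frac{F(x+sw)-F(x)+t}{s}.$$

Let $\|w\|_x=1$, so that $\Delta F(x,w)=t$. For $s,s'>0$ the sum
$$\frac{F(x+sw)-F(x)}{s}+\frac{F(x-s'w)-F(x)}{s'}$$
is nonnegative, and it is at least $t$ if $s,s'\ge1$. If $\min(s,s')<1$, then $t/s+t/s'\ge t$. Thus $\psi_x(w)+\psi_x(-w)\ge t$, which means that $Q_x-Q_x\supset tS_x^\circ$.

Let $b_x$ be the centroid of $Q_x$ and put $\tau=t/(2d+2)$. Since $Q_x-Q_x\subset(d+1)(Q_x-b_x)$, we get $b_x+2\tau S_x^\circ\subset Q_x$. In other words,
$$F(y)\ge F(x)+b_x\cdot(y-x)+2\tau\|y-x\|_x-t\qquad(y\in\R^d).$$
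For $x,y\in K_0$, add the same inequality with $x$ and $y$ exchanged:
$$(b_y-b_x)\cdot(y-x)\ge2\tau\big(\|y-x\|_x+\|y-x\|_y\big)-2t.$$
If $b_x+\tau S_x^\circ$ meets $b_y+\tau S_y^\circ$, the left side is at most $\tau(\|y-x\|_x+\|y-x\|_y)$. In that case $\|y-x\|_x\le2t/\tau=4(d+1)$.

The bodies $b_x+\tau S_x^\circ$, $x\in Y$, lie in a fixed ball and have volume at least $ct^d/v$. A maximal set $Z\subset Y$ for which they are pairwise disjoint therefore has both required properties.
\end{proof}

\section{First typical properties}

Here we find the exponents that cannot occur for a typical function or its traces. For $f$ itself and $K=[0,1]^d$, Propositions \ref{prop:boundary} and \ref{prop:atmost2} are due to Buczolich and Seuret \cite{BS}. We count $f$ among its own traces.

\begin{lemma}\label{lem:dominate}
Fix $G\in\CC$. For a typical $f\in\CC$ there are infinitely many integers $n$ such that
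\begin{equation}\label{eq:dominate}
\Delta f(x,w)\ge\frac1n\,\Delta G(x,w)-2^{-n^5}\qquad\text{whenever }x\pm w\in K.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R_n$ be the set of $f$ such that $4\|f-f_0-G/n\|<2^{-n^5}$ for some $f_0\in\CC$. It is open, and its elements satisfy \eqref{eq:dominate} because $\Delta f_0\ge0$. Since $f_0+G/n\to f_0$, each set $\bigcup_{n\ge l}\mathcal R_n$ is dense.
\end{proof}

\begin{proposition}\label{prop:two}
For a typical $f\in\CC$, every trace $g$ of $f$ satisfies $\two\in\Lambda_g(x)$ at all interior points $x$ of its domain.
\end{proposition}

\begin{proof}
Let $\mathcal U_n$ be the set of $f$ for which there is $t\in(0,1/n)$ with
$$\Delta f(x,w)+|w|^2<t\qquad\text{whenever }x\pm w\in K\text{ and }|w|\le t^{1/2+1/n}.$$
By compactness $\mathcal U_n$ is open. It is dense because it contains the smooth convex functions. Let $f\in\bigcap_n\mathcal U_n$, with corresponding heights $t_n$. For large $n$, the section $S_g(x,t_n)$ lies between the balls of radii $t_n^{1/2+1/n}$ and $t_n^{1/2}$. Hence $\ba_g(x,t_n)\to\two$.
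\end{proof}

\begin{proposition}\label{prop:boundary}
For a typical $f\in\CC$, every trace $g$ of $f$ satisfies $h_g=0$ on the boundary of its domain.
\end{proposition}

\begin{proof}
Fix $o\in\Omega$. Let $\mathcal V_n$ be the set of $f$ for which there is $s\in(0,1/n)$ with
$$f(x+s(o-x))<f(x)-s^{1/n}\qquad\text{for all }x\in\partial K.$$
This set is open. Let $j_K$ be the gauge of $K$ centered at $o$. Given $f\in\CC$ and $\ep>0$, the function $f_s=f+\ep\max(0,1-(1-j_K)/s)$ is convex and $\|f_s-f\|\le\ep$. For $x\in\partial K$ we have $f_s(x)-f_s(x+s(o-x))\ge\ep-2s\|f\|$. So $f_s\in\mathcal V_n$ for small $s$, and $\mathcal V_n$ is dense.

Let $f\in\bigcap_n\mathcal V_n$, with corresponding numbers $s_n$, and let $g$ be its trace on $V$. Take $x\in V\cap\partial K$ and $o'\in V\cap\Omega$. Write $o'=\lambda o+(1-\lambda)z$ with $z\in K$ and $0<\lambda<1$. By convexity,
$$g(x+s_n(o'-x))\le g(x)-\lambda s_n^{1/n}+2s_n\|f\|.$$
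Therefore $g\notin C^h(x)$ for every $h>0$.
\end{proof}

\begin{proposition}\label{prop:atmost2}
For a typical $f\in\CC$, every trace $g$ of $f$ satisfies $h_g\le2$ at all interior points of its domain.
\end{proposition}

\begin{proof}
Let $\mathcal W_n$ be the set of $f$ such that $\|f-f_0\|<64^{-n-l}$ for some $l\ge1$ and some maximum $f_0$ of $l$ affine functions. It is open and dense. Let $f\in\bigcap_n\mathcal W_n$ satisfy Lemma \ref{lem:dominate} for the function $|x|^2/2$.

Suppose that $h_g(x)>2$. Take a unit vector $v$ parallel to the domain of $g$, and put $\phi(s)=\Delta f(x,sv)$. Then $\phi(s)=\lambda s^2+O(s^{2+\ep})$ for some $\lambda\in\R$ and $\ep>0$.

Let $n$ be large, with $l$ and $f_0$ as above. The piecewise affine function $s\mapsto\Delta f_0(x,sv)$ has fewer than $l$ break points in $(0,\infty)$. So it is affine on $[s,3s]$ for some $s\in\{4^{-n-1},\dots,4^{-n-l}\}$. For this $s$,
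$$|\phi(s)-2\phi(2s)+\phi(3s)|\le16\|f-f_0\|\le16s^3.$$
The left side equals $2|\lambda|s^2+o(s^2)$, so letting $n\to\infty$ gives $\lambda=0$. But \eqref{eq:dominate} gives $\phi(2^{-n})\ge4^{-n}/n-2^{-n^5}$ for infinitely many $n$. This contradicts $\phi(s)=O(s^{2+\ep})$.
\end{proof}

\section{The upper estimate}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Fix a compact set $K_0\subset\Omega$ and $s\in(0,d)$. It is enough to prove that $\dim_HE\le s$ and $\dim_PE'\le s$, where
$$E=\Big\{x\in K_0:\min_{\Lambda_f(x)}D<s\Big\},\qquad E'=\Big\{x\in K_0:\max_{\Lambda_f(x)}D<s\Big\}.$$
Choose $k\in\{1,\dots,d\}$ with $d-k\le s\le d-k+1$. We only consider heights $t\le t_*$ which are powers of $2$. Writing $r_i=r_i(x,t)$, call the pair $(x,t)$ \emph{thin} if
\begin{equation}\label{eq:thin}
\frac{r_1\cdots r_d}{t^d}\ \prod_{i>k}\frac{r_i}{r_k}\le r_k^{-s}.
\end{equation}
With $\ba=\ba_f(x,t)$, this says that $H(\ba)$ is at most the right side of \eqref{eq:chi}. By Lemma \ref{lem:D}, that inequality is strict at the points of $\Sigma_d$ where $D<s$, so it holds near them. Hence $(x,t)$ is thin for infinitely many $t$ if $x\in E$, and for all small $t$ if $x\in E'$.

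Let $Y_n$ be the set of $x\in K_0$ for which there is a thin pair $(x,t)$ with
$$2^{-n}\le r_k(x,t)\le2\sqrt d\,2^{-n}.$$
We know that $r_k(x,t)\to0$ and that $r_k(x,t)\le2\sqrt d\,r_k(x,t/2)$. It follows that
$$E\subset\bigcap_{l}\bigcup_{n\ge l}Y_n,\qquad E'\subset\bigcup_l\bigcap_{n\ge l}Y_n.$$

Select one such $t$ for each $x\in Y_n$. By \eqref{eq:balls}, the numbers $t,r_1,\dots,r_d$ lie in $[c4^{-n},1]$. So $Y_n$ splits into $O(n^{d+1})$ classes, in each of which $t$ is fixed and every $r_i$ is fixed up to a factor $2$. By Proposition \ref{prop:cover}, one class is covered by at most $Cr_1\cdots r_d\,t^{-d}$ rectangular boxes with sides $Cr_1,\dots,Cr_d$. Each box is covered by $C\prod_{i>k}(r_i/r_k)$ balls of radius $2^{-n}$. By \eqref{eq:thin}, $Y_n$ is thus covered by $Cn^{d+1}2^{ns}$ balls of radius $2^{-n}$.

Summing over $n\ge l$ and letting $l\to\infty$ gives $\mathcal H^{s'}(E)=0$ for all $s'>s$. Also, each set $\bigcap_{n\ge l}Y_n$ has upper box dimension at most $s$, so $\dim_PE'\le s$.
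\end{proof}

\begin{proposition}\label{prop:kupper}
For all $f\in\CC$, $k\in\{1,\dots,d\}$ and $h\in[1,2]$,
$$\dim_H\{x\in\Omega:h_{f,k}(x)\le h\}\le d-k(2-h).$$
\end{proposition}

\begin{proof}
If $h_{f,k}(x)\le h$, then some $\ba\in\Lambda_f(x)$ satisfies $\ba\le\bb_{k,h}$ coordinatewise. Apply Lemma \ref{lem:D} and Theorem \ref{th:upper}.
\end{proof}

\section{The lower estimate}\label{sec:lower}

We first construct a family of Cantor sets, and one convex function whose sections are small on all of them. We then compute the dimensions of the natural measures on these sets. Finally, Proposition \ref{prop:cover} shows that at almost every point no convex function can have much smaller sections, and this identifies the cluster set exactly.

\subsection{Cantor sets with copied digits}

Fix a power of two $\kappa\ge8d$. A \emph{type} is a sequence $(p^j)_{j\ge1}$ of integer vectors with
$$0\le p^j_1\le\dots\le p^j_d\le j.$$
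Given a type, put $\ell_i^0=\rho_i^0=1$ and
$$\ell_i^j=\kappa^{-1}2^{\,p_i^j-2j}\,\ell_i^{j-1},\qquad\rho_i^j=\kappa^{-1}2^{-p_i^j}\rho_i^{j-1}.$$
The $\ell_i^j$ will be lengths and the $\rho_i^j$ will be slopes. Their product
$$t_j:=\ell_i^j\rho_i^j=\kappa^{-2j}2^{-j(j+1)}$$
depends neither on $i$ nor on the type. Let $\|w\|_N=\max_i|w_i|/\ell_i^N$, and let $R_N$ be the unit ball of this norm.

Fix $j$, and write $p_i=p_i^j$, $P_0=0$, $P_i=p_1+\dots+p_i$. A \emph{letter of level $j$} is a string of bits $(\beta_1,\dots,\beta_{P_d})$. We turn it into $d$ blocks of binary digits. Block $i$ consists of, in this order,
\begin{itemize}
\item its $p_i$ \emph{own bits} $\beta_\nu$, $P_{i-1}<\nu\le P_i$,
\item $\log_2\kappa$ zeros,
\item $2(j-p_i)$ \emph{spare places}.
\end{itemize}
Number the spare places $1,2,\dots$, starting with those of block $d$, continuing with those of block $d-1$, and so on. If the spare place $\nu$ lies in block $i$, fill it with $\beta_\nu$ when $\nu\le P_{i-1}$, and with $0$ otherwise. This rule has two properties.
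\begin{enumerate}
\item[(B1)] Block $i$ depends only on the own bits of blocks $1,\dots,i$.
\item[(B2)] The number of indices $\nu$ such that $\beta_\nu$ is written in one of the blocks $k,\dots,d$ equals $\min\big(P_d,\sum_{i\ge k}(2j-p_i)\big)$.
\end{enumerate}
Indeed, the indices in (B2) are all $\nu\in(P_{k-1},P_d]$, together with all $\nu\le\min\big(P_{k-1},\sum_{i\ge k}2(j-p_i)\big)$.

A \emph{word} $u$ of length $N\le\infty$ is a sequence of $N$ letters, the $j$-th being of level $j$. Let $X(u)\in[0,1)^d$ be the point whose $i$-th coordinate has as binary expansion the concatenation of the $i$-th blocks of these letters. For finite $N$, the \emph{cell} of $u$ is
$$I(u)=X(u)+\prod_i[0,\ell_i^N).$$
Distinct words of length $N$ give distinct boxes of the grid with mesh $(\ell_1^N,\dots,\ell_d^N)$. Since each block contains a zero, the point of an infinite word lies in the cells of all its prefixes.

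Let $\XX$ be the set of points of infinite words. Let $\mu$ be the law of $X(u)$ when all the bits of the infinite word $u$ are independent and fair. For a word $u$ of length $N$,
\begin{equation}\label{eq:cellmass}
\mu(I(u))=\prod_{j\le N}\prod_i2^{-p_i^j}=\frac{\kappa^{dN}t_N^d}{\ell_1^N\cdots\ell_d^N}.
\end{equation}

\subsection{A saturating convex function}

Let $u$ be a word of length $N<\infty$. Denote by $X^j$ the point of its prefix of length $j$, with $X^0=0$. Let $\theta_i^j\in[0,1)$ be the number whose binary digits are the own bits of block $i$ of the $j$-th letter. Put $z_i^j(y)=(y_i-X_i^{j-1})/\ell_i^{j-1}$. Because of the zeros that follow the own bits,
\begin{equation}\label{eq:z}
0\le z_i^j(y)-\theta_i^j\le\kappa^{-1}2^{-p_i^j}
\end{equation}
whenever $y$ lies in the cell of the prefix of length $j$. Define a convex function on $\R^d$ by
$$\phi_u(y)=\sum_{j=1}^Nt_{j-1}\Big(\theta^j\cdot z^j(y)-\frac12|\theta^j|^2\Big)+\sum_{i=1}^d\rho_i^N|y_i-X_i^N|.$$
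Observe that $t_{j-1}\theta_i^jz_i^j(y)=\rho_i^{j-1}\theta_i^j(y_i-X_i^{j-1})$. Since $\theta_i^j\le1-2^{-p_i^j}$, we have $\rho_i^{j-1}\theta_i^j\le\rho_i^{j-1}-\rho_i^j$. Therefore
\begin{equation}\label{eq:slopes}
\sum_{l=j+1}^N\rho_i^{l-1}\theta_i^l+\rho_i^N\le\rho_i^j\qquad(0\le j\le N).
\end{equation}
In particular $|\phi_u(y)|\le C(1+|y|)$, with $C$ depending only on $d$.

The next lemma is the reason why digits can be copied without losing convexity.

\begin{lemma}\label{lem:max}
If $u,u'$ are words of length $N$ and $y\in I(u)$, then $\phi_{u'}(y)\le\phi_u(y)$.
\end{lemma}

\begin{proof}
Assume $u'\ne u$, and mark the objects attached to $u'$ with a prime. Let $j$ be the first level at which the words differ. Write $p_i=p_i^j$ and $\delta=\theta^j-\theta'^j$. Then $\delta\ne0$, and each $\delta_i$ is an integer multiple of $2^{-p_i}$.

The terms of index less than $j$ in $\phi_u$ and $\phi_{u'}$ coincide, and $z^j=z'^j$. By \eqref{eq:z}, $|\delta_i(z_i^j(y)-\theta_i^j)|\le\delta_i^2/\kappa$. So the $j$-th term of $\phi_u(y)$ exceeds that of $\phi_{u'}(y)$ by
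\begin{equation}\label{eq:gain}
t_{j-1}\Big(\frac12|\delta|^2+\delta\cdot\big(z^j(y)-\theta^j\big)\Big)\ge\frac14\,t_{j-1}|\delta|^2.
\end{equation}
All the remaining terms of $\phi_u(y)$ are nonnegative, again by \eqref{eq:z}. By \eqref{eq:slopes}, the remaining terms of $\phi_{u'}(y)$ add up to at most
$$\sum_i\rho_i^je_i,\qquad\text{where }e_i=\max_{j\le l\le N}|y_i-X_i'^{\,l}|.$$

Let $i_0$ be the first index with $\delta_{i_0}\ne0$. Then $|\delta|\ge2^{-p_{i_0}}\ge2^{-j}$.

If $i<i_0$, then by (B1) the two words have the same $i$-th blocks up to level $j$. Hence $e_i\le\ell_i^j$, and
$$\rho_i^je_i\le t_j=\kappa^{-2}4^{-j}t_{j-1}\le\kappa^{-2}t_{j-1}|\delta|^2.$$

If $i\ge i_0$, then $2^{-p_i}\le2^{-p_{i_0}}\le|\delta|$. Applying \eqref{eq:z} to both words gives $e_i\le\ell_i^{j-1}(|\delta_i|+2^{-p_i})\le2\ell_i^{j-1}|\delta|$. Also $\rho_i^j\le\kappa^{-1}\rho_i^{j-1}|\delta|$. Hence
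$$\rho_i^je_i\le2\kappa^{-1}t_{j-1}|\delta|^2.$$

Since $\kappa\ge8d$, we obtain $\sum_i\rho_i^je_i\le t_{j-1}|\delta|^2/4$. Comparing with \eqref{eq:gain} finishes the proof.
\end{proof}

Put $\ep_N=2^{-N}(N+1)^{-dN}$. Note that $\ep_N=2^{-o(N^2)}$, while $t_N=2^{-N^2+O(N)}$.

\begin{proposition}\label{prop:Gd}
There is a convex function $G_d:\R^d\to\R$ such that, for every type, every $x\in\XX$, every $N\ge1$ and every $w\in\R^d$,
$$\Delta G_d(x,w)\ge2\ep_Nt_N\big(\|w\|_N-1\big).$$
\end{proposition}

\begin{proof}
Given a type and $N$, let $g=\max_u\phi_u$, the maximum being over the words of length $N$. This is a convex function. If $x\in I(u)$, then $g(x)=\phi_u(x)$ by Lemma \ref{lem:max}. So for every $i$,
$$\Delta g(x,w)\ge\Delta\phi_u(x,w)\ge2\rho_i^N\big(|w_i|-|x_i-X_i^N|\big)\ge2t_N\Big(\frac{|w_i|}{\ell_i^N}-1\Big).$$
The function $g$ depends only on $(p^1,\dots,p^N)$, for which there are at most $(N+1)^{dN}$ choices. Let $g_N$ be the sum of all these functions, and set $G_d=\sum_{N\ge1}\ep_Ng_N$. The series converges locally uniformly, because $|\ep_Ng_N(y)|\le C2^{-N}(1+|y|)$. Every summand has nonnegative second differences, and the claim follows.
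\end{proof}

\subsection{Slowly varying exponents}

A sequence $\gamma:\N\to\Sigma_d$ is called \emph{slow} if
$$\max_{N\le j\le2N}|\gamma(j)-\gamma(N)|\longrightarrow0\qquad(N\to\infty).$$

\begin{lemma}\label{lem:path}
Let $A\subset\Sigma_d$ be a continuum, $\bb\in A$, and let $\mathcal N\subset\N$ be infinite. There is a slow sequence $\gamma$ with cluster set $A$ such that $\gamma(N)=\bb$ for all $N\notin\bigcup_{n\in\mathcal N}[n,n^2]$.
\end{lemma}

\begin{proof}
Since $A$ is compact and connected, for each $k\ge1$ there is a finite sequence $\bb=\mathbf c_0,\dots,\mathbf c_L=\bb$ in $A$ which is $1/k$-dense in $A$ and has steps at most $1/k$. Choose inductively $n_k\in\mathcal N$ with $n_k\ge2^{L+1}$ and $n_k>n_{k-1}^2$. Put $\gamma=\mathbf c_l$ on $[2^ln_k,2^{l+1}n_k)$ for $0\le l\le L$. At all the integers left over, put $\gamma=\bb$. On an interval $[N,2N]$ the sequence jumps at most once, and the size of the jumps tends to $0$.
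\end{proof}

In the rest of this subsection, $\gamma$ is a slow sequence with cluster set $A$. The objects $\XX$, $\mu$, $R_N$ are those of the type
$$p_i^j=\big\lfloor2j\big(1-1/\gamma_i(j)\big)\big\rfloor.$$
For fixed $\ep,C>0$, we have $\gamma(j)-\gamma(N)\to0$ uniformly for $\ep N\le j\le CN$. Hence, for every continuous function $\psi$ on $\Sigma_d$,
\begin{equation}\label{eq:sum}
\sum_{j\le N'}2j\,\psi(\gamma(j))=N'^2\,\psi(\gamma(N))+o(N^2)
\end{equation}
uniformly for $0\le N'\le CN$. The $i$-th block of level $j$ has length $2j/\gamma_i(j)+O(1)$, so in particular
\begin{equation}\label{eq:ell}
\ell_i^N=2^{-N^2/\gamma_i(N)+o(N^2)}.
\end{equation}

\begin{proposition}\label{prop:measure}
Every set $E$ of positive outer $\mu$-measure satisfies $\dim_HE\ge\min_AD$ and $\dim_PE\ge\max_AD$.
\end{proposition}

\begin{proof}
Let $Q$ be a half-open dyadic cube of side $2^{-n}$ with $\mu(Q)>0$. Then $-\log_2\mu(Q)$ is the number of distinct random bits written among the first $n$ digits of the $d$ coordinates. We count them.

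Put $\ba=\gamma(\lfloor\sqrt n\rfloor)$. Let $N_i$ be the number of complete blocks among the first $n$ digits of coordinate $i$, and let $N_0=0$. Then $N_1\le\dots\le N_d\le\sqrt{2n}$, and the incomplete blocks contain $O(\sqrt n)$ digits. By \eqref{eq:sum}, $N_i^2=a_in+o(n)$ for $1\le i\le d$.

For $N_{k-1}<j\le N_k$, the complete blocks of level $j$ are the blocks $k,\dots,d$. By (B2), they carry $2jM_k(\gamma(j))+O(1)$ bits. Using \eqref{eq:sum}, summation by parts and Lemma \ref{lem:D}, we get
\begin{align*}
-\log_2\mu(Q)&=\sum_{k=1}^d(N_k^2-N_{k-1}^2)M_k(\ba)+o(n)\\
&=n\sum_{k=1}^da_k\big(M_k(\ba)-M_{k+1}(\ba)\big)+o(n)=nD(\ba)+o(n),
\end{align*}
uniformly in $Q$.

As $n\to\infty$, the lower and upper limits of $D(\gamma(\lfloor\sqrt n\rfloor))$ are $\min_AD$ and $\max_AD$. The mass distribution principle gives $\dim_HE\ge\min_AD$. The estimate also shows that any set of positive outer measure has upper box dimension at least $\max_AD$. Every countable cover of $E$ contains such a set, so $\dim_PE\ge\max_AD$.
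\end{proof}

\begin{proposition}\label{prop:rigid}
Let $f\in\CC$, where $[0,1]^d\subset\Omega$. Suppose that there are numbers $\omega_N\ge1$, with $\omega_N=2^{o(N^2)}$, such that
\begin{equation}\label{eq:inside}
S_f(x,t_N)\subset\omega_NR_N\qquad\text{for all large }N\text{ and all }x\in\XX.
\end{equation}
Then $\Lambda_f(x)=A$ for $\mu$-almost every $x$.
\end{proposition}

\begin{proof}
Put $\Pi_N=\ell_1^N\cdots\ell_d^N$ and $v_N=(2\kappa)^{-dN}\omega_N^{-d}\Pi_N$. Let
$$Y_N=\{x\in\XX:|S_f(x,t_N)|\le v_N\}.$$
By Proposition \ref{prop:cover} and \eqref{eq:inside}, for large $N$ the set $Y_N$ is covered by at most $Cv_Nt_N^{-d}$ translates of $4(d+1)\omega_NR_N$. Each translate meets at most $C\omega_N^d$ cells of words of length $N$. By \eqref{eq:cellmass}, the outer measure of $Y_N$ is at most
$$C\,v_Nt_N^{-d}\cdot\omega_N^d\cdot\kappa^{dN}t_N^d\,\Pi_N^{-1}=C2^{-dN}.$$
By the Borel--Cantelli lemma, $\mu$-almost every $x\in\XX$ lies in only finitely many $Y_N$. For such $x$, \eqref{eq:John} and \eqref{eq:inside} give
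$$\prod_{i=1}^d\frac{r_i(x,t_N)}{\ell_i^N}\ge2^{-o(N^2)}\qquad\text{and}\qquad\frac{r_i(x,t_N)}{\ell_i^N}\le\sqrt d\,\omega_N\quad\text{for all }i.$$
Hence $r_i(x,t_N)=\ell_i^N2^{o(N^2)}$ for every $i$. By \eqref{eq:ell}, this means that $\ba_f(x,t_N)-\gamma(N)\to0$. Lemma \ref{lem:basic}(a) concludes the proof.
\end{proof}

\subsection{Proofs of the main results}

Let $T$ run through the countably many affine maps $\R^d\to\R^{m(T)}$ with rational coefficients, where $1\le m(T)\le d$. With the functions of Proposition \ref{prop:Gd}, set
$$G=\sum_Tc_T\,G_{m(T)}\circ T,$$
the numbers $c_T>0$ being so small that the series converges locally uniformly. The function $G$ is convex.

Let $V$ be an affine subspace of dimension $m\ge1$, possibly $\R^d$, and let $U$ be a nonempty relatively open subset of $V\cap\Omega$. Some $m$ of the coordinates form a coordinate system on $V$. Composing this projection with a rational dilation and translation, we find $T$ which maps $V$ bijectively onto $\R^m$ and satisfies $T(U)\supset[0,1]^m$. For $f\in\CC$, put
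$$\tilde f=f\circ(T|_V)^{-1}\qquad\text{on }T(K\cap V).$$
Then $\Delta\tilde G\ge c_T\,\Delta G_m$. Below, the results of this section are applied in dimension $m$.

Let $A\subset\Sigma_m$ be a continuum. Suppose that $\tilde f$ satisfies \eqref{eq:inside} for some slow sequence with cluster set $A$. Then the trace $g$ of $f$ on $V$ satisfies
\begin{equation}\label{eq:goal}
\dim_H\big(\EE_g(A)\cap U\big)=\min_AD,\qquad\dim_P\big(\EE_g(A)\cap U\big)=\max_AD.
\end{equation}
Indeed, the lower bounds follow from Propositions \ref{prop:measure} and \ref{prop:rigid} and Lemma \ref{lem:basic}(b), and the upper bounds from Theorem \ref{th:upper}.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $f=f_0+\lambda G$, so that $\Delta\tilde f\ge\lambda c_T\Delta G_m$. Take any slow sequence with cluster set $A$, as provided by Lemma \ref{lem:path}. If $x\in\XX$ and $w\in S_{\tilde f}(x,t_N)$, then Proposition \ref{prop:Gd} gives
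$$t_N\ge2\lambda c_T\ep_Nt_N\big(\|w\|_N-1\big).$$
So \eqref{eq:inside} holds with $\omega_N=1+(\lambda c_T\ep_N)^{-1}=2^{o(N^2)}$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:typical}]
Let $f$ satisfy Propositions \ref{prop:two}, \ref{prop:boundary} and \ref{prop:atmost2}, and Lemma \ref{lem:dominate} for the function $G$ just defined. These conditions hold on a dense $G_\delta$ set which does not depend on $V$, $U$ or $A$. We prove (i) and (ii) for an arbitrary trace $g$ of $f$.

Property (ii) follows from Propositions \ref{prop:boundary} and \ref{prop:atmost2} and Lemma \ref{lem:basic}(c). By Proposition \ref{prop:two} and Lemma \ref{lem:basic}(a), the set $\EE_g(A)$ is empty unless $A$ is a continuum in $\Sigma_m$ containing $\two$.

Let $A$ be such a continuum, and let $\mathcal N$ be the infinite set of integers satisfying \eqref{eq:dominate}. Take the sequence $\gamma$ of Lemma \ref{lem:path} with $\bb=\two$. We check \eqref{eq:inside}. Let $N$ be large, $x\in\XX$ and $w\in S_{\tilde f}(x,t_N)$.

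\smallskip
\textbf{Case 1.} $N\in[n,n^2]$ for some $n\in\mathcal N$. Then $2^{-n^5}\le2^{-N^{5/2}}\le t_N$. By \eqref{eq:dominate} and Proposition \ref{prop:Gd},
$$t_N\ge\Delta\tilde f(x,w)\ge\frac{2c_T\ep_N}{n}\,t_N\big(\|w\|_N-1\big)-t_N.$$
Hence $\|w\|_N\le1+N/(c_T\ep_N)=2^{o(N^2)}$.

\smallskip
\textbf{Case 2.} There is no such $n$. Then $\gamma(N)=\two$, and \eqref{eq:ell} gives $\ell_i^N=\sqrt{t_N}\,2^{o(N^2)}$ for all $i$. Since $|w|\le\sqrt{t_N}$, again $\|w\|_N\le2^{o(N^2)}$.

\smallskip
Both bounds are uniform in $x$ and $w$, so \eqref{eq:inside} and \eqref{eq:goal} hold. Finally $\max_AD=D(\two)=m$, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:joint}]
The upper bounds come from Proposition \ref{prop:kupper}. Let $A_{k,h}$ be the segment joining $\bb_{k,h}$ to $\two$. By Lemma \ref{lem:D}, the minimum of $D$ on it is $d-k(2-h)$. Since $h_{f,k}=h$ on $\EE_f(A_{k,h})$, Theorem \ref{th:typical} gives \eqref{eq:kth}.

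For the joint spectrum, take the continuum $A=\bigcup_kA_{k,h_k}$, which contains $\two$. The minimum of the $i$-th coordinate on $A$ is $\min_{k\ge i}h_k=h_i$. So $h_{f,i}=h_i$ on $\EE_f(A)$ for every $i$, while $\min_AD=\min_k(d-k(2-h_k))$. Theorem \ref{th:typical} applies again, and it also gives the statements about packing dimensions and traces.
\end{proof}

\end{document}
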